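\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diag}{\operatorname{diag}}

\title[Cyclic Unitaries and Complexity Rank]
{Cyclic Unitaries and the Complexity Rank of AT Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of An, Li and Liu that
separable unital AT algebras of real rank zero have complexity rank at most
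one. The proof perturbs a single unitary inside the given algebra. It needs
no classification theory, $KK$-theory or spectral variation.
\end{abstract}

\maketitle

\section{Introduction}

Complexity rank counts how many times a $C^*$-algebra has to be cut into two
overlapping pieces before only finite-dimensional pieces remain. Willett and
Yu \cite{WY} defined it as a tool for the UCT problem, drawing on
decomposition complexity of metric spaces \cite{GTY} and on nuclear dimension
\cite{WZ}. They showed that it equals one for the Cuntz algebras
$\mathcal O_n$, $2\leq n<\infty$. Jaime and Willett \cite{JW} then determined
it for all unital UCT Kirchberg algebras: it is two if $K_1$ has torsion, and
one otherwise.

On the stably finite side, \cite[Question~6.2]{JW} concerns the irrational
rotation algebras and, more generally, AT algebras of real rank zero. By a
theorem of An and Liu \cite{AL}, real rank zero is necessary for complexity
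rank at most one. An, Li and Liu recently settled the question by showing
that, for AT algebras, it is also sufficient.

\begin{theorem}[{\cite[Theorem~1.1]{ALL}}]\label{thm:main}
Every separable unital AT algebra of real rank zero has complexity rank at
most one.
\end{theorem}

For irrational $\theta$, the rotation algebra $A_\theta$ satisfies these
hypotheses \cite{EE}. It has $K_1(A_\theta)\neq0$ \cite{PV}, which rules out
complexity rank zero.

\begin{corollary}[\cite{ALL}]
If $\theta$ is irrational, the complexity rank of $A_\theta$ is one.
\end{corollary}

The argument in \cite{ALL} builds a second inductive system whose connecting
maps are made of twisted cyclic shifts, and decomposes the limit of that
system. The Elliott--Gong theory of spectral variation \cite{EG} is used to
make the shifts long and to give the new limit real rank zero. Elliott's
classification theorem \cite{Ell} then identifies the new limit with the
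original algebra.

In this note we prove Theorem~\ref{thm:main} without the second system and
without either of these theories. Apart from basic $C^*$-algebra theory, we
use three facts: real rank zero passes to corners, complex vector bundles
over the circle are trivial, and a smooth map into a manifold of higher
dimension has image of measure zero.

Passing to a relative commutant reduces the problem to one unitary $u$
(Lemma~\ref{lem:commutant}). The main step, Proposition~\ref{prop:cyclic},
says that $u$ is within $4/N$ of the direct sum of a unitary which cyclically
permutes $N$ projections and a unitary with finite spectrum. In a building
block in which $u$ has full spectrum, its proof reads
\[
 u\ \approx\ \Omega\oplus w'
  \ \approx\ S(\gamma)\oplus\bigl(S(\bar\gamma)\oplus w'\bigr)
  \ \approx\ S(\gamma)\oplus e^{ia}.
\]
First, real rank zero lets us split off a constant matrix $\Omega$ whose
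eigenvalues are the $2N$th roots of unity (Lemma~\ref{lem:split}). Next,
$\Omega$ is close to a sum of two cyclic shifts with opposite twists
$\gamma,\bar\gamma$, where $\gamma$ is ours to choose (Lemma~\ref{lem:berg}).
For $\gamma=\det w'$ the bracket has constant determinant, so it is nearly an
exponential (Lemma~\ref{lem:log}). Real rank zero then makes the spectrum of
$a$ finite. Finally, cutting the cycle of projections at two opposite places
gives the decomposition (Lemma~\ref{lem:two-cut}).

The idea of cutting a twisted cyclic shift twice, with a piecewise linear
cutoff, is due to An, Li and Liu \cite[Lemma~4.1]{ALL}; we give a
coordinate-free version with a shorter proof. Lemma~\ref{lem:berg} is a form
of Berg's technique \cite{Berg} (see also \cite[Section~VI.4]{Dav}).
Lemma~\ref{lem:log} and its method go back to Phillips \cite{Phi}, who used
them to approximate unitaries by ones with finite spectrum; compare
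\cite{Lin}. Splitting off constant eigenvalues and collecting the winding in
one standard summand are familiar devices in classification theory
\cite{Ell,EG}. Our contribution is to combine these ingredients into a direct
proof. All the lemmas are proved below.

\section{Preliminaries}

This section collects the definitions and makes the reduction to a single
unitary.

The matrix units of $M_s=M_s(\C)$ are denoted by $e_{ij}$, and the spectrum
of $a$ by $\sigma(a)$. We write $a\sim b$ for unitary equivalence, and
$a\in_\varepsilon S$ when the distance from $a$ to $S$ is less than
$\varepsilon$. A unital subalgebra contains the unit of the ambient algebra.

Connecting maps of an inductive limit $A=\varinjlim(A_n,\phi_{n,m})$ are
unital but need not be injective, and $\phi_{n,\infty}:A_n\to A$ is the
canonical map. Recall that every unitary of $A$ is a limit of images of
unitaries from the $A_n$. For $b\in A_n$ we have
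$\|\phi_{n,m}(b)\|\to\|\phi_{n,\infty}(b)\|$, and if $\phi_{n,\infty}(b)$ is
invertible, then so is $\phi_{n,m}(b)$ for all large $m$.

\begin{definition}[\cite{BP}]
A unital $C^*$-algebra has \emph{real rank zero} if each self-adjoint element
is a limit of self-adjoint elements with finite spectrum.
\end{definition}

Adding small scalars shows that each self-adjoint element is then a limit of
invertible self-adjoint elements. If $A$ has real rank zero and $p\in A$ is a
projection, then $pAp$ has real rank zero \cite{BP}.

\begin{definition}[\cite{WY,JW}]\label{def:rank}
A unital $C^*$-algebra $A$ has \emph{complexity rank zero} if it is locally
finite-dimensional. It has \emph{complexity rank at most one} if, given a
finite set $X\subseteq A$ and $\varepsilon>0$, one can find locally
finite-dimensional unital $C^*$-subalgebras $C,D,E$ and a positive
contraction $h\in E$ with the following properties:

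(i) $\|[h,x]\|<\varepsilon$ for $x\in X$;

(ii) $hx\in_\varepsilon C$, $(1-h)x\in_\varepsilon D$ and
$h(1-h)x\in_\varepsilon E$ for $x\in X$;

(iii) $e\in_\varepsilon C$ and $e\in_\varepsilon D$ for each contraction
$e\in E$.
\end{definition}

Our $C$ and $D$ will be finite-dimensional and $E$ will be $C\cap D$, so
(iii) will be automatic.

\begin{definition}
A \emph{circle algebra} is a finite direct sum of algebras of the form
$M_s(C(\T))$ or $M_s$, called its \emph{blocks}. A \emph{separable unital AT
algebra} is the limit of a sequence of circle algebras with unital connecting
maps.
\end{definition}

As the unitary groups $U(k)$ are connected, complex vector bundles over $\T$
are trivial. In other words, the range of a projection in $M_s(C(\T))$ has a
continuous orthonormal frame. In particular, a nonzero corner of a circle
algebra is a circle algebra.

\begin{lemma}\label{lem:commutant}
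Let $A=\varinjlim(A_n,\phi_{n,m})$ be a separable unital AT algebra of real
rank zero. For each $n$, the algebra $\phi_{n,\infty}(A_n)$ is generated by a
finite-dimensional unital subalgebra $F$ and a unitary $u\in F'\cap A$, where
$F'\cap A$ is again a separable unital AT algebra of real rank zero.
\end{lemma}

\begin{proof}
Let $F$ be the image of the constant matrices. Let $u$ be the image of the
unitary which is $z\mapsto z1_s$ in each block $M_s(C(\T))$ and $1_s$ in each
block $M_s$. These commute and generate $\phi_{n,\infty}(A_n)$.

Let $f^k_{ij}\in F$ be the images of the matrix units of the $k$th block. Then
\[
 \bigoplus_k f^k_{11}Af^k_{11}\longrightarrow F'\cap A,
 \qquad
 (b_k)_k\longmapsto\sum_{k,i}f^k_{i1}b_kf^k_{1i},
\]
is an isomorphism. Each nonzero corner on the left has real rank zero. It is
the limit of the corresponding corners of the $A_m$, $m\geq n$, so it is a
separable unital AT algebra. Both properties pass to finite direct sums.
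\end{proof}

\section{Approximation by cyclic unitaries}

We prove one lemma for each of the three approximations displayed in the
introduction, and then put them together. Throughout this section $N\geq2$ is
fixed, and
\[
 \omega=e^{\pi i/N},\qquad
 \Omega=\diag(\omega,\omega^2,\ldots,\omega^{2N})\in M_{2N}.
\]

\begin{definition}\label{def:cyclic}
A unitary $v$ in a unital $C^*$-algebra is \emph{$N$-cyclic} if the algebra
contains mutually orthogonal projections $p_j$, $j\in\Z/N$, possibly zero,
such that $vp_jv^*=p_{j+1}$ for all $j$ and $vr$ has finite spectrum, where
$r=1-\sum_jp_j$. (Note that $r$ commutes with $v$.)
\end{definition}

\begin{lemma}\label{lem:split}
Let $A=\varinjlim(A_n,\phi_{n,m})$ be a separable unital AT algebra of real
rank zero, let $u\in A$ be a unitary, and let $\delta>0$. There are $m$ and a
unitary $w\in A_m$ with $\|\phi_{m,\infty}(w)-u\|<\delta$ such that, in each
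block of $A_m$, one of the following holds:

{\rm(a)} the component of $w$ has spectrum different from $\T$;

{\rm(b)} the block is $M_t(C(\T))$, and the component of $w$ is unitarily
equivalent to $\Omega\oplus w'$ for a unitary $w'\in M_{t-2N}(C(\T))$.
\end{lemma}

\begin{proof}
Choose a unitary $u_n\in A_n$ whose image is within $\delta/2$ of $u$, and
put $u_m=\phi_{n,m}(u_n)$ for $n\leq m\leq\infty$. Choose a continuous
$g:\T\to\T$ with $|g(z)-z|<\delta/2$ which equals $\omega^j$ on a
neighborhood of $\omega^j$, for $1\leq j\leq2N$. Then choose continuous
functions $f_j:\T\to[0,2]$ with
\[
 f_j(\omega^j)=2,\qquad g\cdot f_j=\omega^jf_j.
\]
By real rank zero, each $f_j(u_\infty)-1$ is at distance less than $1/2$ from
an invertible self-adjoint element. These conditions are open, so we may take
that element to be the image of a self-adjoint element of a finite stage.
Both conditions then hold at all late enough stages. Thus, for some finite
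$m$, there are invertible self-adjoint elements $b_j\in A_m$ with
\begin{equation}\label{eq:b}
 f_j(u_m)-\tfrac32\ \leq\ b_j\ \leq\ f_j(u_m)\qquad(1\leq j\leq2N).
\end{equation}

We define $w$ one block at a time, keeping the names $u_m$ and $b_j$ for
their components. If $\sigma(u_m)\neq\T$ in the block, put $w=u_m$; this is
case (a).

Otherwise the block is some $M_t(C(\T))$, and we put $w=g(u_m)$. Here
$\|f_j(u_m)\|=2$, so $b_j\not\leq0$ by \eqref{eq:b}. Since $b_j$ is
invertible, $\chi_{(0,\infty)}(b_j)$ is a nonzero projection in the block.
Let $\xi_j:\T\to\C^t$ be a continuous unit vector field in its range. At every
point of $\T$,
\[
 \langle f_j(u_m)\xi_j,\xi_j\rangle\geq\langle b_j\xi_j,\xi_j\rangle>0.
\]
So $f_j(u_m)\xi_j$ vanishes nowhere, and we can normalize it to a continuous
unit vector field $\eta_j$. From $g\cdot f_j=\omega^jf_j$ we get
$w\eta_j=\omega^j\eta_j$. The eigenvalues are distinct, so the $\eta_j$ are
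pointwise orthogonal. Adjoining a continuous orthonormal frame of their
orthogonal complement gives (b).

In both cases $\|w-u_m\|<\delta/2$, as required.
\end{proof}

For a unitary $y$ in a unital $C^*$-algebra $B$, the \emph{cyclic shift with
twist $y$} is the unitary
\[
 S(y)=\sum_{j=1}^{N-1}e_{j+1,j}\otimes1+e_{1,N}\otimes y\in M_N\otimes B.
\]
It permutes the projections $e_{jj}\otimes1$ cyclically. For a unitary
$\gamma\in C(\T)$, we have $\det S(\gamma)=(-1)^{N-1}\gamma$.

\begin{lemma}\label{lem:berg}
For every unitary $\gamma\in C(\T)$, some unitary conjugate of
$S(\gamma)\oplus S(\bar\gamma)$ in $M_{2N}(C(\T))$ is within $\pi/N$ of
$\Omega$.
\end{lemma}

\begin{proof}
In $B=M_2(C(\T))$, put
\[
 y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 s=\begin{pmatrix}0&\bar\gamma\\ \gamma&0\end{pmatrix},\qquad
 c=\frac{1+s}{2}+\omega\,\frac{1-s}{2}.
\]
As $s$ is a self-adjoint unitary, $c$ is a unitary with $c^N=s$ and
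$\|c-1\|<\pi/N$. For $G=\diag(c,c^2,\ldots,c^N)$, comparing entries gives
\[
 G^*S(y)G=(1_N\otimes c^*)\,S(ys).
\]
Hence $S(y)$ is within $\pi/N$ of $GS(ys)G^*$. Now $S(y)$ is the permutation
matrix of a $2N$-cycle, so $S(y)\sim\Omega$. Also
$ys=\diag(\gamma,\bar\gamma)$, so $S(ys)\sim S(\gamma)\oplus S(\bar\gamma)$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $k\geq2$, and let $w\in M_k(C(\T))$ be a unitary whose determinant has
winding number zero. Then $w$ is a norm limit of unitaries $e^{ia}$ with
$a=a^*\in M_k(C(\T))$.
\end{lemma}

\begin{proof}
Small perturbations preserve the winding number, so we may assume that $w$ is
smooth. We first make its eigenvalues distinct. Let $Z$ be the manifold of
pairs $(P,y)$, where $P\subseteq\C^k$ is a complex $2$-plane and $y\in U(k)$
acts on $P$ as a scalar. It fibers over the Grassmannian with fiber
$U(1)\times U(k-2)$, so
\[
 \dim Z=4(k-2)+1+(k-2)^2=k^2-3.
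\]
Since $\dim U(k)=k^2$, the smooth map $Z\times\T\to U(k)$,
$(P,y,z)\mapsto yw(z)^*$, has image of measure zero. If $g\in U(k)$ lies
outside this image, then no $gw(z)$ has a repeated eigenvalue. Taking $g$
near $1$, we may replace $w$ by $gw$.

Write $\det w=e^{i\varphi}$ with $\varphi:\T\to\R$ continuous. For fixed $z$,
consider the lists
\[
 \theta_1<\cdots<\theta_k<\theta_1+2\pi
\]
for which the $e^{i\theta_j}$ are the eigenvalues of $w(z)$. The sum of such a
list lies in $\varphi(z)+2\pi\Z$. All the lists arise from any one of them by
iterating the move
$(\theta_1,\ldots,\theta_k)\mapsto(\theta_2,\ldots,\theta_k,\theta_1+2\pi)$
or its inverse, and this move adds $2\pi$ to the sum. So exactly one list
$(\theta_j(z))_j$ has sum $\varphi(z)$. Let $Q_j(z)$ be the eigenprojection of
$w(z)$ for $e^{i\theta_j(z)}$.

Simple eigenvalues and their eigenprojections vary continuously. Hence the
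list chosen at $z_0$ extends continuously to a list at each nearby $z$. Its
sum differs from $\varphi(z)$ by a continuous $2\pi\Z$-valued function
vanishing at $z_0$, so it is the chosen list there too. Thus
$a=\sum_j\theta_jQ_j$ is continuous on $\T$, and $w=e^{ia}$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let $A$ be a separable unital AT algebra of real rank zero. For every unitary
$u\in A$ there is an $N$-cyclic unitary $v\in A$ with $\|u-v\|<4/N$.
\end{proposition}

\begin{proof}
Take $w\in A_m$ from Lemma~\ref{lem:split} with $\delta=1/(4N)$. In a block
satisfying (a), the component of $w$ is an exponential $e^{ia}$, $a=a^*$, by
functional calculus. In any other block, put $\gamma=\det w'$ (with
$\gamma=1$ if $t=2N$). By Lemma~\ref{lem:berg}, the component of $w$ is within
$\pi/N$ of a unitary conjugate of
\[
 S(\gamma)\oplus\bigl(S(\bar\gamma)\oplus w'\bigr).
\]
The bracket has constant determinant $(-1)^{N-1}$. By Lemma~\ref{lem:log}, it
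is within $\delta$ of some $e^{ia}$ with $a=a^*$.

Now add up over the blocks and map into $A$. The summands $S(\gamma)$ give
mutually orthogonal projections $p_j$, $j\in\Z/N$, and a unitary $v_0$ of
$(1-r)A(1-r)$ with $v_0p_jv_0^*=p_{j+1}$, where $r=1-\sum_jp_j$. The
exponentials give a self-adjoint $a\in rAr$, and
\[
 \|u-(v_0+re^{ia})\|<\frac{\pi}{N}+2\delta.
\]
Since $rAr$ has real rank zero, it contains a self-adjoint $a'$ with finite
spectrum and $\|e^{ia}-e^{ia'}\|<\delta$. Then $v=v_0+re^{ia'}$ is
$N$-cyclic, and $\|u-v\|<(\pi+\frac34)/N<4/N$.
\end{proof}

\section{The two-cut construction}

Cutting the cycle of projections at one place leaves a finite-dimensional
algebra. As in \cite[Lemma~4.1]{ALL}, we use two opposite cuts.

\begin{lemma}\label{lem:two-cut}
Let $M\geq1$ be an integer, and let $v$ be an $8M$-cyclic unitary in a unital
$C^*$-algebra $B$. There are finite-dimensional unital $C^*$-subalgebras
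$C,D\subseteq B$ and a positive contraction $h\in C\cap D$ such that
\[
 hv^\ell\in C,\qquad (1-h)v^\ell\in D,\qquad
 \|[h,v^\ell]\|\leq\frac{|\ell|}{2M}\qquad(|\ell|\leq M).
\]
\end{lemma}

\begin{proof}
Take $p_j$ and $r$ as in Definition~\ref{def:cyclic}, and let $I$ be a set of
$8M$ consecutive integers. For $i,j,k,l\in I$, the relation
$vp_jv^*=p_{j+1}$ gives
\[
 (p_iv^{i-j})^*=p_jv^{j-i},\qquad
 (p_iv^{i-j})(p_kv^{k-l})=\delta_{jk}\,p_iv^{i-l}.
\]
Therefore
\[
 B_I=\operatorname{span}\{p_iv^{i-j}:i,j\in I\}\oplus C^*(vr)
\]
is a finite-dimensional unital $C^*$-subalgebra of $B$. It contains every
$p_j$ and every $rv^\ell$, and it contains $p_iv^\ell$ whenever
$i,i-\ell\in I$. Put $C=B_{[0,8M)}$ and $D=B_{[-4M,4M)}$.

Let $(\lambda_j)_{j\in\Z}$ be the $8M$-periodic sequence with
\[
 \lambda_j=
 \begin{cases}
  0,&|j|\leq M,\\
  (|j|-M)/(2M),&M\leq|j|\leq3M,\\
  1,&3M\leq|j|\leq4M,
 \end{cases}
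\]
and put $h=\sum_{j\in\Z/8M}\lambda_jp_j\in C\cap D$. Let $|\ell|\leq M$. As
$h$ is a combination of the $p_i$ with $M<i<7M$, we have $hv^\ell\in C$. As
$1-h$ is a combination of $r$ and the $p_i$ with $|i|<3M$, we have
$(1-h)v^\ell\in D$. Finally,
\[
 \|[h,v^\ell]\|=\|h-v^\ell hv^{-\ell}\|
 \leq\max_j|\lambda_j-\lambda_{j-\ell}|\leq\frac{|\ell|}{2M}.
 \qedhere
\]
\end{proof}

\section{Main result}

It remains to apply the last two sections in the relative commutant of
Lemma~\ref{lem:commutant}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be a separable unital AT algebra of real rank zero, let
$X\subseteq A$ be finite and nonempty, and let $\varepsilon>0$. Apply
Lemma~\ref{lem:commutant} at a late enough stage to obtain $F$, a unitary
$u\in B=F'\cap A$, an integer $L\geq1$ and coefficients $a_{x,\ell}\in F$ with
\[
 \Bigl\|x-\sum_{|\ell|\leq L}a_{x,\ell}u^\ell\Bigr\|<\frac{\varepsilon}{4}
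 \qquad(x\in X).
\]
Put $K=\max_{x\in X}\sum_\ell|\ell|\,\|a_{x,\ell}\|$, and choose an integer
$M\geq L$ with $K/(2M)<\varepsilon/6$.

Proposition~\ref{prop:cyclic}, applied to $B$ with $N=8M$, gives an
$8M$-cyclic unitary $v$ of $B$ with $\|u-v\|<1/(2M)$. Let
$C_0,D_0\subseteq B$ and $h\in C_0\cap D_0$ be given by
Lemma~\ref{lem:two-cut}. Since $F$ commutes with $B$,
\[
 C=\operatorname{span}(FC_0),\qquad D=\operatorname{span}(FD_0),\qquad
 E=C\cap D
\]
are finite-dimensional unital $C^*$-subalgebras of $A$, and $h\in E$.

Fix $x\in X$ and put $y=\sum_{|\ell|\leq L}a_{x,\ell}v^\ell$. Because
$\|u^\ell-v^\ell\|\leq|\ell|/(2M)$, we have
$\|x-y\|<\varepsilon/4+\varepsilon/6$. As $h$ commutes with the coefficients,
Lemma~\ref{lem:two-cut} gives
\[
 hy\in C,\qquad(1-h)y\in D,\qquad
 \|[h,y]\|\leq\frac{K}{2M}<\frac{\varepsilon}{6}.
\]
Multiplying the first containment by $1-h\in C$ and the second by $h\in D$
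shows that $h(1-h)y\in E$. Since $\|x-y\|<\varepsilon$, condition (ii) of
Definition~\ref{def:rank} follows. Condition (i) holds because
\[
 \|[h,x]\|\leq\|[h,y]\|+2\|x-y\|
 <\frac{\varepsilon}{6}+\frac{\varepsilon}{2}+\frac{\varepsilon}{3}
 =\varepsilon,
\]
and (iii) holds because $E=C\cap D$.
\end{proof}

\section*{AI statement}
This note was written by an AI system (Claude) and has not been refereed.

\end{document}
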